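\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pa}{\partial^\alpha}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title{\textbf{A short proof of the semiclassical and relaxation limits
for the bipolar quantum hydrodynamic model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zhang, Li and Zhang showed that small strong solutions of the bipolar quantum
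hydrodynamic model in $\R^3$ are global, and that they converge to solutions of
the classical hydrodynamic and drift-diffusion models. We give a self-contained
proof built on one weighted energy identity for the logarithm of the density.
It uses no wave equation, no vorticity equation and no earlier existence theory.
Both limits are obtained on the whole space and with a rate. Two points in the
original statements need correction, and examples show why.
\end{abstract}

\noindent\textbf{Key words}: Quantum hydrodynamics; weighted energy estimate;
semiclassical limit; relaxation limit.

\section{Introduction}

Quantum hydrodynamic (QHD) models treat the carriers of a very small
semiconductor device as charged fluids, driven by the Bohm potential as well as
by the pressure. With two carriers $i=a,b$, of charges $q_a=1$ and $q_b=-1$, and
with unit Debye length, the equations in $\R^3$ are
\begin{gather}
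\partial_t\rho_i+\dv(\rho_iu_i)=0,\label{q1}\\
\partial_t(\rho_iu_i)+\dv(\rho_iu_i\otimes u_i)+\nabla P_i(\rho_i)
=q_i\rho_iE+\frac{\eps^2}{2}\rho_i\nabla
\Big(\frac{\Delta\sqrt{\rho_i}}{\sqrt{\rho_i}}\Big)-\frac{\rho_iu_i}{\tau},
\label{q2}\\
\dv E=\rho_a-\rho_b-c^*,\qquad \curl E=0,\qquad
E\to0\ \text{ as }|x|\to\infty.\label{q3}
\end{gather}
The unknowns are the densities $\rho_i>0$, the velocities $u_i$ and the electric
field $E$. The pressures $P_i$ and the constant doping $c^*$ are given. The
parameter $\eps$ is the scaled Planck constant and $\tau$ is the momentum
relaxation time.

The semiclassical limit is $\eps\to0$ with $\tau$ fixed. Its formal outcome is
\eqref{q1}--\eqref{q3} with $\eps=0$, the bipolar hydrodynamic (HD) model. The
relaxation limit takes place on the slow time scale
\begin{equation}\label{scale}
(\rho_i^{\tau,\eps},u_i^{\tau,\eps},E^{\tau,\eps})(x,t)
=(\rho_i,u_i/\tau,E)(x,t/\tau).
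\end{equation}
When $\tau$ and $\eps$ both tend to zero, one expects the drift-diffusion (DD)
model
\begin{equation}\label{dd}
\partial_t\rho_i+\dv\big(q_i\rho_iE-\nabla P_i(\rho_i)\big)=0,
\qquad E\text{ given by \eqref{q3}}.
\end{equation}

The relaxation limit with $\eps$ fixed was justified by J\"ungel, Li and
Matsumura \cite{JLM}; see \cite{AMZ,Zh} for recent results in one and two
dimensions. Y.~Li \cite{Li} studied the combined limit for periodic solutions,
and Pu and Guo \cite{PG} the semiclassical limit with viscosity and heat
conduction. For \eqref{q1}--\eqref{q3}, global existence and both limits are due
to Zhang, Li and Zhang \cite{ZLZ}, and decay rates were added in \cite{LZZ}.
These two papers, which contain the only proofs known to us, couple a
fourth-order wave equation for $\sqrt{\rho_i}$ with the equation for the
vorticity. In \cite{ZLZ} the wave equation is estimated in three stages, the last
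with its own $\tau$-dependent multiplier. Local existence is taken from earlier
work such as \cite{LM}, and the limits are found along subsequences.

We keep the equations in first-order form. For $n=\log(\rho/\rho^*)$, with
$\rho^*$ constant, the continuity equation and the Bohm force are both quadratic.
Their linearizations contain the same operator
\[
\dv_\rho U=\rho^{-1}\dv(\rho U)=\dv U+U\cdot\nabla n,
\]
which is minus the adjoint of $\nabla$ in $L^2(\rho\,dx)$. One integration by
parts therefore cancels all terms that would lose a derivative, whether or not
the flow is rotational. The resulting identity (Lemma~\ref{lin}) applies to
derivatives of a solution and to differences of solutions. It gives the uniform
bounds, existence, uniqueness and the semiclassical limit. The relaxation limit
then takes one parabolic $L^2$ estimate.

The ingredients have known sources. Density weights as a cure for the loss of
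derivatives come from the local theory of the Euler--Korteweg system by
Benzoni-Gavage, Danchin and Descombes \cite{BDD}, who also use a parabolic
regularization. Lemma~\ref{lin} is a form of their idea for the quantum
capillarity; see also \cite{Au,AV}. The smoothing of the viscous Korteweg system
is used in \cite{DD}. The cross term that dissipates the density is the classical
one of \cite{MN}; see \cite{CG} for estimates uniform in $\tau$. The substitution
in Lemma~\ref{five} adapts Kato's exchange of two space derivatives for a time
derivative \cite{Ka}. For classical fluids, \cite{PSX} treats the density
equation as a perturbed DD equation, and \cite{CPS,PSX} obtain errors of order
$\tau$. Our contribution is to arrange these tools into a short complete proof.

Section 2 contains the statements and some standard inequalities. The proofs
occupy Section 3.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|$, $\|\cdot\|_k$ and
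$\|\cdot\|_\infty$ for the norms of $L^2$, $H^k$ and $L^\infty$ on $\R^3$, and
$\langle\cdot,\cdot\rangle_k$ for the scalar product of $H^k$. For $k\ge1$ the
space $\cH^k=\{f\in L^6:\nabla f\in H^{k-1}\}$ has the norm
$|f|_k=\|\nabla f\|_{k-1}$. The symbols $\lesssim$ and $\simeq$ denote inequality
and equivalence up to constants, and $[\cdot,\cdot]$ is a commutator. The index
$i$ is often omitted, and $\sum_i$ is the sum over both carriers.

\section{Main results and preliminaries}

\subsection{Main results}

Throughout, $\rho_a^*,\rho_b^*>0$ are constants and
\begin{equation}\label{hyp}
\rho_a^*-\rho_b^*=c^*,\qquad P_i\in C^5(0,\infty),\qquad P_i'(\rho_i^*)>0.
\end{equation}
The initial condition for \eqref{q1}--\eqref{q3} is
\begin{equation}\label{data}
(\rho_i,u_i)|_{t=0}=(\rho_{i0},u_{i0}),\qquad \rho_{i0}>0,\quad
\sqrt{\rho_{i0}}-\sqrt{\rho_i^*}\in H^6,\quad u_{i0}\in\cH^5 .
\end{equation}
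Put $\Lambda_0=\sum_i(\|\sqrt{\rho_{i0}}-\sqrt{\rho_i^*}\|_6+|u_{i0}|_5)$.

\begin{theorem}[Global existence]\label{T1}
For every $M\ge1$ there is $\Lambda_1>0$ with the following property. If
$\eps,\tau\in(0,M]$ and $\Lambda_0\le\Lambda_1$, then \eqref{q1}--\eqref{q3},
\eqref{data} has a unique global solution such that $\rho_i>0$ and, for
$k=0,1,2$,
\[
\rho_i-\rho_i^*\in C^k([0,\infty);H^{6-2k}),\quad
u_i\in C^k([0,\infty);\cH^{5-2k}),\quad
E\in C^k([0,\infty);\cH^{6-2k}).
\]
Moreover $\|(\rho_i-\rho_i^*,u_i,E)(t)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

We call a solution of the HD or DD model \emph{strong} if, on bounded time
intervals, $\rho_i$ is bounded away from zero, $\rho_i-\rho_i^*$ is bounded in
$H^4$ and, for the HD model, $u_i$ is bounded in $\cH^4$.

\begin{theorem}[Semiclassical limit]\label{T2}
Fix $\tau$, and let $(\rho_i^\eps,u_i^\eps,E^\eps)$ be the solutions of
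Theorem~\ref{T1}. Let $m=5$ if $P_a,P_b\in C^6$, and $m=4$ otherwise. The HD
model with data \eqref{data} has a unique global strong solution
$(\rho_i,u_i,E)$, and for $T>0$ and $0<s<1$,
\[
\sup_{0\le t\le T}\big(\|\rho_i^\eps-\rho_i\|_{m-s}+\|u_i^\eps-u_i\|_{m-s}
+\|E^\eps-E\|_{m+1-s}\big)\le C_T\,\eps^{2s/m}.
\]
In particular, $\rho_i^\eps$ and $u_i^\eps$ converge in $C([0,T];C_b^{m-2})$,
and $E^\eps$ in $C([0,T];C_b^{m-1})$.
\end{theorem}

\begin{theorem}[Combined limit]\label{T3}
Rescale the solutions of Theorem~\ref{T1} by \eqref{scale}. The DD model with
data $\rho_{i0}$ has a unique global strong solution $(\rho_i,E)$, and for $T>0$
and $0<s<1$,
\begin{gather*}
\sup_{0\le t\le T}\big(\|\rho_i^{\tau,\eps}-\rho_i\|_{4-s}
+|E^{\tau,\eps}-E|_{5-s}\big)\le C_T(\tau+\eps^2)^{s/4},\\
\int_0^\infty\big\|\tau^2|u_i^{\tau,\eps}|^2\big\|_{W^{3,3}}\,dt\le C\tau^2 .
\end{gather*}
In particular, as $\tau,\eps\to0$ in any manner, $\rho_i^{\tau,\eps}$ converges
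in $C([0,T];C_b^2)$ and $E^{\tau,\eps}$ in $C([0,T];C_b^3)$.
\end{theorem}

\begin{remark}
These theorems contain the three theorems of \cite{ZLZ}, apart from two points
which are false as stated there. Both points appear in the corrected form in the
same authors' paper \cite{LZZ}.

(i) In \cite{ZLZ} the field is placed in $H^{6-2k}$ instead of $\cH^{6-2k}$.
This can fail at $t=0$: if the Fourier transform of $\rho_{a0}-\rho_{b0}-c^*$ is
a small multiple of $|\xi|^{-1}\mathbf 1_{|\xi|<1}$, then $E(0)\notin L^2$. If
$E(0)$ and the $u_{i0}$ lie in $L^2$, the stronger statement follows from
\eqref{ode} below.

(ii) Theorem~\ref{T2} with $m=5$ is stated in \cite{ZLZ} for $P_i\in C^5$,
although the proof there differentiates $P_i''$ four times. The next result shows
that $C^5$ is not enough. Nothing else in this paper depends on it.
\end{remark}

\begin{proposition}\label{ex}
There are pressures satisfying \eqref{hyp}, and smooth data with $\Lambda_0$
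arbitrarily small, for which the limit $(\rho_i,u_i)$ in Theorem~\ref{T2} does
not belong to $C([0,T];H^{5-s}_{loc})$ for any $T>0$ and $0<s<1/16$.
\end{proposition}

\subsection{Some lemmas}

The first lemma collects the Sobolev and Moser inequalities (see \cite{Ma}) and
the basic properties of Riesz transforms. The second is Friedrichs' commutator
lemma \cite{Fr}.

\begin{lemma}\label{calc}
Let $k\ge2$ be an integer. Then $\|f\|_{L^6}\lesssim|f|_1$ and
$\|f\|_\infty\lesssim|f|_2$ for $f$ in $\cH^1$ and $\cH^2$ respectively, and
\begin{align}
\|fg\|_j&\lesssim|f|_k\|g\|_j &&(f\in\cH^k,\ 0\le j\le k),\label{prod}\\
\|\partial^\beta f\,\partial^\gamma g\|&\lesssim
\|f\|_\infty\|g\|_k+\|f\|_k\|g\|_\infty &&(|\beta|+|\gamma|\le k).\label{moser}
\end{align}
If $F\in C^k$ and $F(0)=0$, then $|F(f)|_k\le C|f|_k$ and
$\|F(f)\|_k\le C\|f\|_k$, where $C$ depends only on $\|f\|_\infty$ and on the
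$C^k$ norm of $F$ on the range of $f$. Finally,
$|\nabla\Delta^{-1}f|_{j+1}=\|f\|_j$ for $j\ge0$, and the projection
$\cQ=\nabla\Delta^{-1}\dv$ onto gradients is bounded on $L^2$ and on $L^6$.
\end{lemma}

\begin{lemma}\label{fried}
Let $J_\nu$ be a standard mollifier, $v\in L^2$, $\phi\in W^{j,\infty}$ and
$j\in\{0,1\}$. Then $\|[J_\nu,\phi]v\|_j\lesssim\|\phi\|_{W^{j,\infty}}\|v\|$,
and $[J_\nu,\phi]v\to0$ in $H^j$ as $\nu\to0$.
\end{lemma}

\section{The proof of the main results}

\subsection{Reformulation and the energy identity}

We work in the variables \eqref{scale} and drop the superscripts. Put
\[
\rho_i=\rho_i^*e^{n_i},\qquad \kappa=\frac\eps2,\qquad
h_i(n)=\int_0^nP_i'(\rho_i^*e^y)\,dy,\qquad Q(n)=\Delta n+\tfrac12|\nabla n|^2 .
\]
Since $\Delta\sqrt\rho/\sqrt\rho=Q(n)/2$, the equations become the case
$\delta=0$ of
\begin{equation}\label{sys}
\begin{gathered}
n_t+u\cdot\nabla n+\dv u=0,\\
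\tau^2(u_t+u\cdot\nabla u)+u+\nabla\big(h(n)-\kappa^2Q(n)\big)
=qE+\delta\Delta u,\\
E=\nabla\Delta^{-1}\textstyle\sum_iq_i(\rho_i-\rho_i^*).
\end{gathered}
\end{equation}
The initial velocity is now $u_0/\tau$. The viscosity $\delta\in[0,1]$ serves
only to construct solutions. The continuity equations give
\begin{equation}\label{Et}
E_t=-\cQ\textstyle\sum_iq_i\rho_iu_i .
\end{equation}
Fix $r\in(0,1)$ and $p_0>0$ such that $h_i'>p_0$ on $[-r,r]$.

Given coefficients $(n,u,p)$, write $\rho=\rho^*e^n$ and
$D=\partial_t+u\cdot\nabla$, and consider the linear system
\begin{equation}\label{L}
DN+\dv_\rho U=f,\qquad
\tau^2DU+U-\delta\Delta U+\nabla\big(pN-\kappa^2\dv_\rho\nabla N\big)=g.
\end{equation}
Its energy is
\[
\cE(N,U)=\int\rho\,e\,dx,\qquad e=\tau^2|U|^2+pN^2+\kappa^2|\nabla N|^2 .
\]

\begin{lemma}\label{lin}
Assume that $n,\nabla n,\nabla^2n,n_t,u,\nabla u,p,\nabla p,p_t$ are bounded and
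that $\inf p>0$. Let $(N,U)$ solve \eqref{L}, with $(N,U)$ bounded in
$H^3\times H^2$ and $(N_t,U_t)$ bounded in $H^1\times L^2$. Then, with
$\sigma=Dn+\dv u$,
\begin{equation}\label{id}
\begin{aligned}
\frac12\frac{d\cE}{dt}&+\int\rho\big(|U|^2+\delta|\nabla U|^2\big)
=\int\rho\big(g\cdot U+pNf+\kappa^2\nabla N\cdot\nabla f\big)\\
&+\frac12\int\Big(\rho\sigma e+\rho(Dp)N^2
-2\kappa^2\rho\sum_{j,k}\partial_ju_k\,\partial_jN\,\partial_kN
+\delta(\Delta\rho)|U|^2\Big).
\end{aligned}
\end{equation}
In particular, with $C$ depending only on $\tau$ and the bounds on the
coefficients,
\begin{equation}\label{gr}
d\cE/dt\le C\big(\cE+\|f\|^2+\kappa^2\|\nabla f\|^2+\|g\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_t+\dv(\rho u)=\rho\sigma$, we have $d\cE/dt=\int\rho(De+\sigma e)$.
Let $W=pN-\kappa^2\dv_\rho\nabla N$. Integration by parts and the first equation
give
\[
\int\rho\,U\cdot\nabla W=\int\rho\,W(DN-f)
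=\int\rho\big(pN(DN-f)+\kappa^2\nabla N\cdot\nabla(DN-f)\big).
\]
Multiply the second equation by $\rho U$, insert this formula, and use
$\partial_jDN=D\partial_jN+\partial_ju\cdot\nabla N$.
\end{proof}

We now differentiate \eqref{sys}. For $\alpha\ne0$ let $N=\pa n$, $U=\pa u$ and
\[
B_\alpha(v,w)=\sum_{\beta\le\alpha,\ \beta\ne0,\alpha}\binom\alpha\beta
\partial^\beta v\cdot\partial^{\alpha-\beta}w .
\]
Leibniz' rule gives
$\pa Q(n)=\dv_\rho\nabla N+\frac12B_\alpha(\nabla n,\nabla n)$. Hence
\begin{equation}\label{der}
\begin{gathered}
DN+\dv_\rho U=f_\alpha,\\
\tau^2DU+U-\delta\Delta U+\nabla\big(\pa h(n)-\kappa^2\dv_\rho\nabla N\big)
=q\pa E+g_\alpha,
\end{gathered}
\end{equation}
where
\[
f_\alpha=-B_\alpha(u,\nabla n),\qquad
g_\alpha=-\tau^2[\pa,u\cdot\nabla]u
+\tfrac12\kappa^2\nabla B_\alpha(\nabla n,\nabla n).
\]
This is \eqref{L} with $p=h'(n)$, $f=f_\alpha$ and
$g=q\pa E+g_\alpha+\pi_\alpha$, where
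\[
\pi_\alpha=\nabla(pN-\pa h(n))=N\nabla p-[\pa,p]\nabla n .
\]
Each remainder is a sum of products $\partial^\beta v\,\partial^\gamma w$ with
$|\beta|+|\gamma|=|\alpha|-1$. The pair $(v,w)$ is $(\nabla u,\nabla n)$ for
$f_\alpha$, and $(\nabla u,\kappa\nabla^2n)$ for $\kappa\nabla f_\alpha$. It is
$(\tau\nabla u,\tau\nabla u)$ or $(\kappa\nabla^2n,\kappa\nabla^2n)$ for
$g_\alpha$, and $(\nabla p,\nabla n)$ for $\pi_\alpha$. Put
$y_m=|n|_m+\kappa|\nabla n|_m$. For $m\in\{4,5\}$, $1\le|\alpha|\le m$ and
$\|n\|_\infty\le r$, inequality \eqref{moser} gives
\begin{equation}\label{rem}
\begin{gathered}
\|f_\alpha\|+\kappa\|\nabla f_\alpha\|\lesssim|u|_4\,y_m+|u|_m\,y_4,\qquad
\|g_\alpha\|\lesssim\tau^2|u|_4|u|_m+y_4y_m,\\
\|\pi_\alpha\|\lesssim y_4y_m\quad\text{if }h\in C^{m+1}.
\end{gathered}
\end{equation}

\subsection{The a priori estimates}

Let $\cS^j=(H^{j+1}\times\cH^j)^2$. In this subsection $h_i$ is smooth, and
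$(n_i,u_i)_{i=a,b}$ is a solution of \eqref{sys} that is $C^1$ in time with
values in every $\cS^j$. Unless we say otherwise, constants depend only on $M$,
$\rho_i^*$, $r$, $p_0$ and $\|h_i\|_{C^5[-1,1]}$. Define
\begin{gather*}
Y^2=\sum_i\big(|n_i|_4^2+\kappa^2|\nabla n_i|_4^2\big)+|E|_4^2,\\
X^2=Y^2+\sum_i\big(\|n_i\|^2+\tau^2|u_i|_4^2\big),\qquad
Z^2=Y^2+\sum_i|u_i|_4^2 .
\end{gather*}
Thus $X^2$ is the energy, $Z^2$ is the dissipation, and $Y\le\min(X,Z)$.

\begin{lemma}\label{four}
If $X(0)$ is small enough, then on the interval of existence
$\|n_i\|_\infty\le r/2$ and
\begin{equation}\label{main}
X(t)^2+\int_0^tZ^2\,dt'\lesssim X(0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We argue on an interval where $X\le1$ and $\|n_i\|_\infty\le r$.

\emph{Step 1. Dissipation of the velocities.} Let
\[
A=\sum_{1\le|\alpha|\le4}\Big(\sum_i\cE(\pa n_i,\pa u_i)+\|\pa E\|^2\Big)
\simeq Y^2+\tau^2\sum_i|u_i|_4^2 .
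\]
Apply \eqref{id} to \eqref{der} with $p=h'(n)$. Here $\sigma=0$,
$Dp=-h''(n)\dv u$ and $\|\Delta\rho\|_\infty\lesssim Y$. By \eqref{rem} with
$m=4$, every term on the right of \eqref{id} is $O(XZ^2)$, except the one
containing $\pa E$. For that term, \eqref{Et} and $\cQ\pa E=\pa E$ give
\[
\sum_iq_i\int\rho_i\,\pa u_i\cdot\pa E
=-\frac12\frac d{dt}\|\pa E\|^2-\sum_iq_i\int[\pa,\rho_i]u_i\cdot\pa E .
\]
The commutator equals $u\,\pa\rho+B_\alpha(\rho,u)$ and has $L^2$ norm
$O(Y|u|_4)$. Therefore
\begin{equation}\label{A}
\frac{dA}{dt}+c\sum_i\big(|u_i|_4^2+\delta|\nabla u_i|_4^2\big)\le CXZ^2 .
\end{equation}

\emph{Step 2. Dissipation of the densities.} By \eqref{sys},
\[
(n-\tau^2\dv u)_t=\Delta\big(h(n)-\kappa^2Q(n)\big)-q\dv E-\delta\Delta\dv u
-u\cdot\nabla n+\tau^2\dv(u\cdot\nabla u).
\]
Let $K=\frac12\|n\|_3^2-\tau^2\langle n,\dv u\rangle_3$. Taking the $H^3$ product
with $n$, and using $n_t=-\dv u-u\cdot\nabla n$ once more, we find
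\begin{multline*}
\frac{dK}{dt}+h'(0)\|\nabla n\|_3^2+\kappa^2\|\Delta n\|_3^2
+q\langle n,\dv E\rangle_3
=\tau^2\|\dv u\|_3^2+\delta\langle\nabla n,\nabla\dv u\rangle_3\\
-\big\langle\nabla n,(h'(n)-h'(0))\nabla n+\tau^2u\cdot\nabla u\big\rangle_3
-\tfrac12\kappa^2\langle\Delta n,|\nabla n|^2\rangle_3
-\langle n-\tau^2\dv u,\,u\cdot\nabla n\rangle_3 .
\end{multline*}
The second line is $O(XZ^2)$ by \eqref{prod}. Also
\[
\sum_iq_i\rho_i^*n_i=\dv E-\sum_iq_i\rho_i^*(e^{n_i}-1-n_i),\qquad
\|e^n-1-n\|_3\lesssim|n|_3\|n\|_3\lesssim XY .
\]
So, after summation with the weights $\rho_i^*$, the field terms contribute
$|E|_4^2+O(XZ^2)$. Young's inequality for the term with $\delta$ now gives
\begin{equation}\label{K}
\frac d{dt}\sum_i\rho_i^*K_i+cY^2
\le C\sum_i\big(|u_i|_4^2+\delta|\nabla u_i|_4^2\big)+CXZ^2 .
\end{equation}

\emph{Step 3. Closing the estimate.} Since $\tau\le M$, we have
$K\ge\frac14\|n\|_3^2-C\tau^2|u|_4^2$. For a large constant $L$, the functional
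$F=LA+\sum_i\rho_i^*K_i$ thus satisfies $F\simeq X^2$ and, by \eqref{A} and
\eqref{K},
\[
dF/dt+cZ^2\le CXZ^2 .
\]
While $CX\le c/2$ this gives \eqref{main}. If $X(0)$ is small, \eqref{main} and
continuity keep $X$, and hence $\|n_i\|_\infty$, as small as required.
\end{proof}

One more derivative is needed only on bounded time intervals. Let
\[
G=\sum_i\big(\|n_i\|_5+\kappa\|\nabla n_i\|_5+|u_i|_5\big).
\]

\begin{lemma}\label{five}
In the setting of Lemma~\ref{four}, $\sup_{[0,T]}G\le C_T(1+G(0))$, where $C_T$
depends on $\tau$ and $\kappa$ but not on $\delta$. If $C_T$ is allowed to depend
on $\|h_i\|_{C^6[-1,1]}$, it can be taken independent of $\kappa$.
\end{lemma}

\begin{proof}
Constants may now depend on $\tau$. By Lemma~\ref{four}, the quantities $y_4$,
$|u|_4$, $|E|_5$ and the coefficients in Lemma~\ref{lin} are bounded. Let
$|\alpha|=5$. If the $C^6$ norm may be used, \eqref{rem} gives
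$\|f\|+\kappa\|\nabla f\|+\|g\|\lesssim1+G$. Summing \eqref{gr} over $\alpha$ and
$i$ and applying Gronwall's lemma proves the second claim.

For the first claim we must avoid $\pi_\alpha$, and constants may depend on
$\kappa$. Let $w=\kappa^{-2}(\Delta-1)^{-1}\pa h(n)$. Then
\[
\|w\|_2\lesssim\|h(n)\|_5\lesssim1,\qquad
\|w_t\|_1\lesssim\|h'(n)n_t\|_4\lesssim G .
\]
Since $\pa h(n)=\kappa^2(\dv_\rho\nabla w-\nabla n\cdot\nabla w-w)$, system
\eqref{der} says that $(N-w,U)$ solves \eqref{L} with
\begin{equation}\label{shift}
p=1,\quad f=f_\alpha-Dw,\quad
g=q\pa E+g_\alpha+\nabla\big(N-w+\kappa^2\nabla n\cdot\nabla w+\kappa^2w\big).
\end{equation}
Again $\|f\|_1+\|g\|\lesssim1+G$, and
$1+G^2\simeq1+\sum_{\alpha,i}\cE(N-w,U)$. We conclude as before.
\end{proof}

\subsection{The global existence and the asymptotic limits}

\noindent\textbf{Proof of Theorem~\ref{T1}.}
\emph{Step 1. Viscous solutions.} Let $\delta>0$. Mollify the data $(n,u)(0)$ at
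scale $\delta$. Replace $h_i$ by smooth functions that vanish at $0$ and converge
to $h_i$ in $C^5[-1,1]$, and in $C^6[-1,1]$ when $P_i\in C^6$.

Consider the linear part $n_t+\dv u=0$,
$\tau^2u_t=\kappa^2\nabla\Delta n+\delta\Delta u$. Here $\curl u$ solves a heat
equation, $n(t)=n(0)-\int_0^t\dv u$, and
\[
\partial_t\binom{\Delta n}{\dv u}
=\begin{pmatrix}0&-1\\ \kappa^2/\tau^2&\delta/\tau^2\end{pmatrix}
\Delta\binom{\Delta n}{\dv u}.
\]
The matrix has positive trace and determinant, so its eigenvalues have positive
real part. By Plancherel's theorem the linear flow is a continuous semigroup on
$\cS^j$, and maps $\cS^{j-1}$ to $\cS^j$ with norm $O(t^{-1/2})$ for $t\le1$.

By Lemma~\ref{calc}, for $j\ge4$ the remaining terms of \eqref{sys} define a map
$\mathcal N:\cS^j\to\cS^{j-1}$ that is Lipschitz on bounded sets and satisfies
$\|\mathcal N(z)\|_{\cS^j}\le C(\|z\|_{\cS^j})\|z\|_{\cS^{j+1}}$. Picard
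iteration in Duhamel's formula gives a solution for as long as its $\cS^4$ norm
stays bounded. By Gronwall's lemma and induction on $j$, it remains in every
$\cS^j$. Now $X(0)\lesssim\Lambda_0$, uniformly in $\tau,\kappa,\delta$. We
choose $\Lambda_1$ so that Lemma~\ref{four} applies. Since $X$ controls the
$\cS^4$ norm for fixed $\tau$ and $\kappa$, the solution is global.

\emph{Step 2. The limit $\delta\to0$.} On each $[0,T]$ these solutions are
bounded in $\cS^5$ by Lemma~\ref{five}, and their time derivatives are bounded in
$\cS^3$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally
uniformly together with three space derivatives, and the fields converge weakly.
The limit solves \eqref{sys} with $\delta=0$ and the given data. It inherits the
bounds of Lemmas~\ref{four} and \ref{five}. It is Lipschitz in time with values
in $\cS^3$, hence continuous in $\cS^4$ and weakly continuous in $\cS^5$.

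\emph{Step 3. Regularity in time and decay.} Let $|\alpha|=5$ and
$\tilde N=N-w$. For the limit solution, $(\tilde N,U)$ solves \eqref{L},
\eqref{shift} in the sense of distributions, and both $(\tilde N,U)$ and $(f,g)$
are bounded in $H^1\times L^2$ on $[0,T]$. The pair $J_\nu(\tilde N,U)$ solves
\eqref{L} with the right-hand sides
\begin{gather*}
J_\nu f-[J_\nu,u]\cdot\nabla\tilde N-[J_\nu,\nabla n]\cdot U,\\
J_\nu g-\tau^2\sum_k\partial_k\big([J_\nu,u_k]U\big)+\tau^2[J_\nu,\dv u]U
+\kappa^2\nabla\big([J_\nu,\nabla n]\cdot\nabla\tilde N\big).
\end{gather*}
By Lemma~\ref{fried} these converge to $(f,g)$ in $L^2(0,T;H^1\times L^2)$.
Applying \eqref{gr} to differences shows that $J_\nu(\tilde N,U)$ is Cauchy in
$C([0,T];H^1\times L^2)$. As $w$ is Lipschitz in $H^1$, the solution is
continuous in $\cS^5$. System \eqref{sys} and its time derivative then give
$(n_t,u_t)\in C(H^4\times\cH^3)$ and $(n_{tt},u_{tt})\in C(H^2\times\cH^1)$. The
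stated regularity of $\rho_i$ and $E$ follows.

By \eqref{main} and \eqref{sys}, the function $|(n_i,u_i,E)|_1^2$ is integrable
on $(0,\infty)$ and has a bounded derivative, so it tends to zero. Interpolation
with the bound on $|(n_i,u_i,E)|_4$ gives the decay in $\cH^2\subset L^\infty$.

\emph{Step 4. Comparison of two solutions.} Let $(n_i,u_i,E)$ and
$(\hat n_i,\hat u_i,\hat E)$ solve \eqref{sys} on $[0,T]$ with $\delta=0$, the
same $\tau$ and data, and parameters $\kappa,\hat\kappa\in[0,M/2]$. Suppose that
$|n_i|,|\hat n_i|\le r$, and that $(n_i,u_i)$ and $(\hat n_i,\hat u_i)$ are
bounded in $H^4\times\cH^4$. We claim that
\begin{equation}\label{stab}
\sup_{[0,T]}\|(n_i-\hat n_i,\,u_i-\hat u_i,\,E-\hat E)\|
\le C_T|\kappa^2-\hat\kappa^2|,
\end{equation}
where $C_T$ does not depend on $\kappa$ or $\hat\kappa$.

First, the left side is finite. By \eqref{sys} and \eqref{Et},
\begin{equation}\label{ode}
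\tau^2\partial_tu_i=q_iE-u_i+\mathcal R_i,\qquad
E_t=-\cQ\textstyle\sum_iq_i\rho_i^*u_i+\mathcal R_0,
\end{equation}
with $\mathcal R_a,\mathcal R_b,\mathcal R_0$ bounded in $L^2\cap L^6$. The
linear part is a bounded operator on both $L^6$ and $L^2$. So Duhamel's formula
shows that $u_i-\hat u_i$ and $E-\hat E$ are Lipschitz in time with values in
$L^2$.

Apart from the pressure, the nonlinearities in the two evolution equations of
\eqref{sys} are quadratic. Hence $N=n-\hat n$ and $U=u-\hat u$ solve \eqref{L}
exactly, with the coefficients $\bar n=(n+\hat n)/2$ and $\bar u=(u+\hat u)/2$,
and with
\[
p=\int_0^1h'(\hat n+yN)\,dy,\quad f=0,\quad
g=q(E-\hat E)-\tau^2U\cdot\nabla\bar u+(\kappa^2-\hat\kappa^2)\nabla Q(\hat n).
\]
By \eqref{Et}, $\|(E-\hat E)_t\|\lesssim\sum_i(\|N_i\|+\|U_i\|)$. Now \eqref{gr}
and Gronwall's lemma for $\sum_i\cE(N_i,U_i)+\|E-\hat E\|^2$ prove \eqref{stab}.

Our solution has $|n_i|\le r/2$. Any other solution that agrees with it up to a
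time $t_0$ therefore satisfies $|\hat n_i|\le r$ slightly beyond $t_0$. So
\eqref{stab} with $\hat\kappa=\kappa$ gives uniqueness. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{T2}.}
For fixed $\tau$ the scaling \eqref{scale} is immaterial. By Lemmas~\ref{four}
and \ref{five}, $(n_i^\eps,u_i^\eps)$ is bounded in $H^m\times\cH^m$ on $[0,T]$,
uniformly in $\eps$. By \eqref{stab}, the family has a limit as $\eps\to0$, and
its distance to the limit in $C([0,T];L^2)$ is at most $C_T\eps^2$. The
inequality
\begin{equation}\label{interp}
\|v\|_{m-s}\lesssim\|v\|^{s/m}\|v\|_m^{1-s/m}
\end{equation}
and the Poisson equation give the stated estimate. Sobolev embedding, with
$s<1/2$, gives the uniform convergence. Since $\kappa^2\nabla Q(n^\eps)\to0$ in
$L^2$, the limit is a strong solution of the HD model. It is unique by Step 4
with $\kappa=\hat\kappa=0$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{T3}.}
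All constants here are independent of $\tau$ and $\eps$. The corrected density
$\theta=\rho-\tau^2\dv(\rho u)$ satisfies
\begin{equation}\label{theta}
\theta_t=\dv\big(\nabla P(\rho)-q\rho E+R\big),\qquad
R=\tau^2\dv(\rho u\otimes u)-\kappa^2\rho\nabla Q(n).
\end{equation}
By \eqref{main}, $\|n\|_4$ and $\tau|u|_4$ are bounded, and so is
$\int_0^\infty|u|_4^2\,dt$. Hence
\[
\|\theta-\rho\|_1\lesssim\tau,\qquad \|R\|\lesssim\tau|u|_4+\kappa^2,\qquad
\|R\|_{L^2(0,T;L^2)}\le C_T(\tau+\kappa^2).
\]
Take a second solution, with parameters $\hat\tau,\hat\kappa$, and put
$\eta=\tau+\kappa^2+\hat\tau+\hat\kappa^2$. The differences
$\Theta=\theta-\hat\theta$ and $\varrho=\rho-\hat\rho$ satisfy
$\|\Theta-\varrho\|_1\lesssim\eta$ and
$\Theta_t=\dv(P'(\rho)\nabla\Theta+S)-qS_0$, where
\begin{align*}
S&=P'(\rho)\nabla(\varrho-\Theta)+\big(P'(\rho)-P'(\hat\rho)\big)\nabla\hat\rho
-q\varrho E+R-\hat R,\\
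S_0&=\hat\rho\dv(E-\hat E)+\nabla\hat\rho\cdot(E-\hat E).
\end{align*}
We have $|E-\hat E|_1\le\sum_i\|\varrho_i\|$, the field $E$ is bounded, and
$\nabla\hat\rho$ is bounded in $L^3\cap L^\infty$. Thus
$\|S\|+\|S_0\|\lesssim\sum_i\|\Theta_i\|+\eta+\|R-\hat R\|$. Multiplying by
$\Theta$ and using $P'(\rho)\ge p_0$, we obtain
\[
\frac d{dt}\sum_i\|\Theta_i\|^2\lesssim
\eta^2+\sum_i\big(\|\Theta_i\|^2+\|R_i-\hat R_i\|^2\big).
\]
Since $\|\Theta(0)\|\lesssim\eta$, Gronwall's lemma gives
$\sup_{[0,T]}\|\varrho_i\|\le C_T\eta$.

So $\rho_i^{\tau,\eps}$ has a limit $\rho_i$ as $\tau,\eps\to0$, at distance at
most $C_T(\tau+\eps^2)$ in $C([0,T];L^2)$. The $H^4$ bound, \eqref{interp} with
$m=4$, and the Poisson equation give the first estimate of the theorem. Passing
to the limit in \eqref{theta} shows that $(\rho_i,E)$ is a strong solution of
\eqref{dd}. The same computation with $\eta=0$ and $R=\hat R=0$ proves its
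uniqueness. Finally,
$\big\||u|^2\big\|_{W^{3,3}}\lesssim\|u\|_{W^{3,6}}^2\lesssim|u|_4^2$, so the
second estimate follows from \eqref{main}. \qed

\subsection{An example on the regularity of the pressure}

\noindent\textbf{Proof of Proposition~\ref{ex}.}
Take $c^*=0$, $\rho_i^*=\tau=1$ and $P_a=P_b=P$, where
\[
P'(e^n)=\omega(n)^2,\qquad \omega(n)=1+|n|^{4+1/16}.
\]
Then $P\in C^5$. Give both carriers the data
\[
n_0=\lambda\varphi x_1,\qquad u_0=\lambda\varphi\,(x_1+x_1^2/4,\,0,\,0),
\]
where $\lambda>0$ is small and $\varphi\in C_c^\infty$ equals $1$ near $0$. By
uniqueness the carriers coincide and $E=0$. The limit $(n,u)$ is thus a $C^1$
solution of the damped Euler equations. Compare it with its translates and
reflections in $x_2,x_3$. Finite speed of propagation \cite{Ma} shows that near
the space-time origin it depends only on $t$ and $x=x_1$, with $u$ parallel to
the $x$-axis.

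Suppose it lies in $C([0,T];H^{5-s}_{loc})$ with $s<1/16$. Near the origin it is
then bounded in $C^{4,\gamma}$ as a function of $x$, with $\gamma=1/2-s>7/16$,
and by the equations it is $C^3$ in $(x,t)$. Put $z_\pm=u\pm\int_0^n\omega$ and
$D_\pm=\partial_t+(u\pm\omega(n))\partial_x$. Then $D_\pm z_\pm=-u$, and
\[
D_+n=-\partial_xz_-,\qquad
D_+\partial_xz_-=2\omega\,\partial_x^2z_-
-\partial_x(u-\omega(n))\,\partial_xz_--\partial_xu .
\]
For our data both right-hand sides vanish at the origin. Let $\chi(t,y)$ be the
characteristic of $D_+$ starting at $y$. It follows that
$n(\chi(t,0),t)=O(t^3)$.

Differentiate $D_+z_+=-u$ four times. This gives
$D_+\partial_x^4z_+=-\omega^{(4)}(n)\,n_x^4\,\partial_xz_++F$, where $F$ and
$\partial_x^4z_+$ are bounded in $C^\gamma$ as functions of $x$. Integration
along $\chi$ shows that
\[
I(t,y)=\int_0^t\big(|n|^{1/16}n_x^4\,\partial_xz_+\big)(\chi(t',y),t')\,dt'
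\]
satisfies $|I(t,y)-I(t,0)|\le C|y|^\gamma$, uniformly for small $t$. Now take
$t=y^{3/8}$ and let $y\to0^+$. For $t'\le t$ we have $n(\chi(t',0),t')=o(y)$, and
hence $n(\chi(t',y),t')=(\lambda+o(1))y$. Also
$n_x^4\,\partial_xz_+\to2\lambda^5$. Therefore
\[
I(t,y)-I(t,0)=\big(2\lambda^{5+1/16}+o(1)\big)\,y^{7/16},
\]
which contradicts $\gamma>7/16$. \qed

\end{document}
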